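# Derandomized knockoffs with signed e-values: more discoveries and an optimal bound on the false discovery proportion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Barber derandomize model-X knockoffs by averaging e-values over repeated runs, and prove that the false discovery rate (FDR) is at most the target level $\alpha$. We strengthen this theorem with no new assumptions. Using the negative statistics from the same runs, we construct a selected set that always contains theirs. For both sets, the false discovery proportion (FDP) is dominated in increasing convex order by $\alpha G$, where $G$ is geometric with mean one. This bound is optimal: every distribution that it allows is a limit of FDP distributions of derandomized knockoffs. We also address their question of when the FDR is provably below $\alpha$. Under a shape condition and weak dependence it is asymptotically at most $\alpha/2$, and this constant is sharp. For the Lasso statistic, it can be arbitrarily close to $\alpha$.

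## 1. Introduction

The model-X knockoff filter (Barber and Candès, 2015; Candès et al., 2018) compares each feature with a randomly generated control, so two analyses of one dataset may disagree. Ren and Barber (2024) reduce this variability by turning each of $M$ runs into e-values, averaging them, and applying the e-BH procedure of Wang and Ramdas (2022). Their main result (their Theorem 3) states that the FDR is at most the e-BH level $\alpha$, for every $M$ and every level $q$ used within the runs.

Three questions remain. Can the same runs support more discoveries? What can be said about the FDP beyond its mean? And, as Ren and Barber ask in their discussion, which conditions give a smaller FDR bound?

**Our contributions.** Throughout, $G$ is a geometric variable with $\mathbb P(G\ge k)=2^{-k}$ for $k=0,1,\dots$.

- We enlarge the Ren–Barber set without fitting any further model. For both the original and the enlarged set,
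$$\mathbb E\,\phi(\mathrm{FDP})\le \mathbb E\,\phi(\alpha G)\quad\text{for every nondecreasing convex }\phi \tag{1}$$
(Theorem 2). Their theorem is the case $\phi(x)=x$ for the smaller set. The enlargement can raise the power from zero to one (Proposition 1).
- We show that (1) describes exactly which FDP distributions can arise, up to weak limits (Theorem 3).
- We give conditions under which the FDR of the original procedure is asymptotically at most $\alpha/2$ (Theorem 4). They cover a class of correlated Gaussian designs with an arbitrary response model. Theorem 5 shows that the factor $1/2$ is sharp, and that several natural weaker conditions give no improvement.

### 1.1 Problem setup

We observe $n$ i.i.d. samples $(\mathbf X,\mathbf Y)$ of $(X,Y)$, where $X\in\mathbb R^p$ has a known law $P_X$. Feature $j$ is null if $Y$ is independent of $X_j$ given $X_{-j}$. The sets of nulls and non-nulls are $\mathcal H_0$ and $\mathcal H_1$, with sizes $p_0$ and $p_1$. For a selected set $S$, put
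$$\mathrm{FDP}(S)=\frac{|S\cap\mathcal H_0|}{|S|\vee1},\qquad \mathrm{FDR}(S)=\mathbb E\,\mathrm{FDP}(S).$$

We write $A\preceq B$ if $\mathbb E\phi(A)\le\mathbb E\phi(B)$ for all nondecreasing convex $\phi$. Equivalently, $\mathbb E(A-x)_+\le\mathbb E(B-x)_+$ for all real $x$.

### 1.2 Background: derandomized knockoffs

A knockoff matrix $\tilde{\mathbf X}$ is drawn given $\mathbf X$, independently of $\mathbf Y$, so that swapping $\mathbf X_j$ with $\tilde{\mathbf X}_j$ preserves the law of $(\mathbf X,\tilde{\mathbf X})$. The statistics $W\in\mathbb R^p$ are built so that this swap only changes the sign of $W_j$.

The law of $W$ is then invariant under flipping null signs (Candès et al., 2018, Lemma 3.3). That is, given $|W|$ and $(W_j)_{j\in\mathcal H_1}$, the signs of the nonzero null statistics are independent fair coins.

Let $P(t)=\#\{j:W_j\ge t\}$ and $N(t)=\#\{j:W_j\le-t\}$, and let $P_0(t)$ and $N_0(t)$ be the same counts over the nulls. As usual, thresholds range over $\mathcal T=\{|W_j|:W_j\ne0\}\cup\{\infty\}$. For $q\in(0,1)$, one run of the Ren–Barber algorithm computes
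$$T=\min\{t\in\mathcal T:\ 1+N(t)\le qP(t)\ \text{ or }\ P(t)<1/q\}, \tag{2}$$
$$D=1+N(T),\qquad e_j=\mathbf 1\{W_j\ge T\}/D .$$
We have divided their e-values by $p$, and our $q$ and $\alpha$ are their $\alpha_{\rm kn}$ and $\alpha_{\rm ebh}$. Their suggested default is $q=\alpha/2$.

The runs are i.i.d. given the data. A superscript $(m)$ denotes run $m$, and a bar denotes the average over $M$ runs. Call $S$ *self-consistent* if $\bar e_j\ge1/(\alpha|S|)$ for all $j\in S$. The output $S_{\rm RB}$ is the largest self-consistent set, and it contains all the others.

### 1.3 Additional related work

Two uniform improvements of $S_{\rm RB}$ are closest to ours. Lee and Ren (2024) boost the e-values by conditional calibration, which requires resampling features and refitting. Fischer and Sechidis (2025) apply the e-closure principle of Xu et al. (2025), and report no computational shortcut. We compare with both in Section 3.2.

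Our procedure is also an instance of e-closure. Local e-values with constant terms are studied by Sun and Wang (2026), and Ramdas (2026) uses e-closure to improve given baseline procedures. The sign-flipping device in Section 2 comes from Barber, Candès and Samworth (2020).

For a single run, Janson and Su (2016) bound the number of false discoveries by a negative binomial variable, and Katsevich and Ramdas (2020) give simultaneous FDP bounds. Blain et al. (2023) study the FDP for a different aggregation rule.

Shape constraints are used to sharpen Markov's inequality by Shah and Samworth (2013), Ren, Wei and Candès (2023), and Blier-Wong and Wang (2024). Theorem 4 carries this idea over to data-dependent thresholds, weights and cutoffs.

## 2. Signed e-values from a single run

The e-values above use the number of negative statistics, but not their locations. To keep this information, let $T'$ be the smallest $t\in\mathcal T$ such that
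$$t\le T\quad\text{and}\quad N(t)\le q\,(P(t)+1).$$
This is the first stopping condition in (2), after one negative sign has been turned positive. If $T'$ exists, set
$$c=1,\qquad b_j=\frac{\mathbf 1\{W_j\le-T'\}}{N(T')\vee1}.$$
Otherwise set $c=0$ and $b_j=0$. In both cases $\sum_jb_j\le c$. We call $d_j=e_j-b_j$ the *signed e-value* of feature $j$.

**Theorem 1.** *The variable $\mathcal E=c+\sum_{j\in\mathcal H_0}d_j$ satisfies $\mathcal E\ge\sum_{j\in\mathcal H_0}e_j$ and $\mathcal E\preceq G$.*

*Proof.* Write $\mathcal E=A+B$, where
$$A=\sum_{j\in\mathcal H_0}e_j=\frac{P_0(T)}D,\qquad B=c-\sum_{j\in\mathcal H_0}b_j\in[0,1].$$
This gives the first claim. For the second, it suffices to prove
$$\mathbb E(A+B-k)_+\le2^{-k}=\mathbb E(G-k)_+,\qquad k=0,1,\dots. \tag{3}$$
Indeed, $\mathcal E\ge0$, the function $x\mapsto\mathbb E(\mathcal E-x)_+$ is convex, and $x\mapsto\mathbb E(G-x)_+$ is linear between integers.

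Condition on $|W|$ and the non-null statistics. List the nonzero nulls by decreasing magnitude, breaking ties by index. Let $\sigma_1,\sigma_2,\dots$ be their signs, followed by infinitely many extra fair signs. We realize $G$ as the number of plus signs before the first minus sign. Put
$$K=P_0(T)+N_0(T),\qquad G'=G\wedge K,\qquad \lambda=\frac{1+N_0(T)}D\le1 .$$

*Step 1: permuting signs.* Permuting $\sigma_1,\dots,\sigma_K$ leaves $P(t)$ and $N(t)$ unchanged for all $t\le T$. It therefore preserves $T,T',K,A,B$ and $\lambda$. These permutations partition the sign sequences into classes, and the law within each class is uniform.

Among the first $K$ signs, the minus signs cut the $P_0(T)$ plus signs into $1+N_0(T)$ blocks. Given the class, the block lengths are exchangeable, and the first is $G'$. Hence $\mathbb E[\lambda G'\mid\text{class}]=A$. By Jensen's inequality,
$$\mathbb E(A+B-k)_+\le\mathbb E(\lambda G'+B-k)_+\le\mathbb E[\lambda(G'-k)_+]+\mathbb E[B\,\mathbf 1\{G\ge k\}]. \tag{4}$$
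The last step holds pointwise. If $G'\le k-1$, then $\lambda G'+B-k\le0$. If $G'\ge k$, then $\lambda G'-k\le\lambda(G'-k)$.

*Step 2: flipping the first negative null.* Flipping $\sigma_i$ is a measure-preserving bijection from $\{G=i-1\}$ to $\{G\ge i\}$. Mark quantities computed after the flip with a star. We claim that, on $\{G=i-1\}$,
$$B+\lambda^*\mathbf 1\{K^*\ge i\}\le1. \tag{5}$$

This is immediate unless $c=1$ and $K^*\ge i$. In that case the flipped statistic has magnitude at least $T^*$. For $t\le T^*$, the stopping condition after the flip is therefore
$$N(t)\le q(P(t)+1)\quad\text{or}\quad P(t)+1<1/q .$$
At any $t<T'$, the first clause fails by the definition of $T'$. The second also fails, because $t<T$ implies $P(t)\ge1/q$. Thus $T^*\ge T'$. The first clause holds at $T'$, so $T^*=T'$. It follows that $\lambda^*=N_0(T')/N(T')=1-B$, which proves (5).

Integrating (5) over $\{G=i-1\}$ gives
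$$\mathbb E[B\,\mathbf 1\{G=i-1\}]+\mathbb E[\lambda\mathbf 1\{G'\ge i\}]\le2^{-i}.$$
Summing over $i>k$ bounds the right side of (4) by $2^{-k}$. ∎

## 3. Derandomizing with signed e-values

### 3.1 The procedure

Define the *surplus* of a set $S$ by
$$\Delta(S)=\bar c-\sum_{j=1}^p\left(\frac{\mathbf 1\{j\in S\}}{\alpha(|S|\vee1)}-\bar d_j\right)_+ .$$
It can be computed from the runs. When a feature is positive in some runs and negative in others, its contributions cancel in $\bar d_j$. The resulting surplus can pay for features that fall short of the e-BH cutoff.

**Algorithm 1.**

1. Perform the $M$ runs, and compute $\bar e$, $\bar d$, $\bar c$ and $S_{\rm RB}$.
2. Starting from $S_{\rm RB}$, add the remaining features with $\bar d_j>0$ one at a time, in decreasing order of $\bar d_j$. Break ties by index.
3. Return the largest set $S_+$ in this sequence with $\Delta(S_+)\ge0$.

Steps 2 and 3 need at most $O(p^2)$ arithmetic operations. The following is our main result.

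**Theorem 2.** *Let $q,\alpha\in(0,1)$.*

*(a) For every $M\ge1$ we have $\Delta(S_{\rm RB})\ge0$. Hence $S_+$ is well defined and contains $S_{\rm RB}$.*

*(b) For every $M\ge1$ and $S\in\{S_{\rm RB},S_+\}$,*
$$\mathrm{FDP}(S)+\alpha\Delta(S)\preceq\alpha G .$$
*In particular, (1) holds and $\mathrm{FDR}(S)\le\alpha\{1-\mathbb E\Delta(S)\}\le\alpha$.*

*(c) Let $S_M$ be either set, computed from the first $M$ of an infinite sequence of runs. For every integer $k\ge1$,*
$$\mathbb P\big(\mathrm{FDP}(S_M)\ge k\alpha\ \text{ for some }M\ge1\big)\le2^{1-k}.$$

*Proof.* Write $x_j=\mathbf 1\{j\in S\}/\{\alpha(|S|\vee1)\}$. For $S=S_{\rm RB}$ we have $x_j\le\bar e_j$, so $(x_j-\bar d_j)_+\le\bar b_j$. Since $\sum_j\bar b_j\le\bar c$, part (a) follows.

For any set $S$,
$$\frac{\mathrm{FDP}(S)}\alpha=\sum_{j\in\mathcal H_0}x_j\le\sum_{j\in\mathcal H_0}\bar d_j+\sum_{j=1}^p(x_j-\bar d_j)_+=\bar{\mathcal E}-\Delta(S). \tag{6}$$
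Theorem 1 and Jensen's inequality give $\bar{\mathcal E}\preceq G$, which proves (b).

For (c), we argue as in the exchangeable Markov inequality of Ramdas and Manole (2023). The $\mathcal E^{(m)}$ are exchangeable, so their running averages $\bar{\mathcal E}_M$ form a reverse martingale. Doob's inequality, applied to $(\bar{\mathcal E}_M-k+1)_+$, and (3) give
$$\mathbb P(\bar{\mathcal E}_M\ge k\text{ for some }M)\le\mathbb E(\mathcal E-k+1)_+\le2^{1-k}.$$
Now use (6). ∎

**Remark 1.** FDR control alone gives only $\mathbb E[\mathrm{FDP}^2]\le\alpha$ and a tail bound of $1/k$ for a fixed $M$. Theorem 2 gives $\mathbb E[\mathrm{FDP}^2]\le3\alpha^2$, and its exponential tail bound remains valid if $M$ is chosen after seeing the results. Under the global null with $\alpha=0.1$, the probability of ever making a discovery is at most $2^{-9}$.

### 3.2 Comparison to earlier procedures

**Ren and Barber (2024).** Take $\alpha=q=0.1$, $M=2$ and $p=22$. Suppose that the same 18 features have the largest magnitudes in both runs, with positive signs. The other four have signs $+,+,-,-$ in strictly decreasing order of magnitude, and the positive pair of each run is the negative pair of the other.

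Then $D=N(T')=2$ in both runs. The 18 features have $\bar e_j=\bar d_j=1/2$, while the other four have $\bar e_j=1/4$ and $\bar d_j=0$. Thus $S_{\rm RB}$ is empty. The set of 18 features has surplus $1-(10-9)=0$, so Algorithm 1 selects all of them.

This behaviour persists for large $M$, as we show in Appendix A.4.

**Proposition 1.** *If $\alpha/(1+\alpha)<q<\alpha$, there is a model-X problem with $\mathcal H_1\neq\varnothing$ in which, almost surely for all large $M$, $S_{\rm RB}=\varnothing$ and $S_+\supseteq\mathcal H_1$.*

**Lee and Ren (2024).** In our normalization, their boosted e-values satisfy $e_j^{\rm b}\ge0$, and $\mathbb Ee_j^{\rm b}\le\mathbb E\bar e_j$ for null $j$. Replace $\bar e_j$ by $e^{\rm b}_j$ throughout Algorithm 1. The proofs of (a) and (6) are unchanged, and $\bar c+\sum_{j\in\mathcal H_0}(e_j^{\rm b}-\bar b_j)$ has mean at most one. The output therefore contains their selected set and has FDR at most $\alpha$. We do not claim (1) for this variant.

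**Fischer and Sechidis (2025).** Their closure averages the local e-values $P_0(T)/(1+N_0(T))$, using a threshold that has the invariance of Step 1. That step identifies their local e-value as $\mathbb E[G'\mid\text{class}]$, so (1) holds for their procedure too. We do not claim that $S_+$ contains their sets.

### 3.3 Sharpness

The bound (1) has a converse, proved in Appendix A.2.

**Theorem 3.** *Fix $0<q<\alpha<1$ and $\varepsilon>0$. Let $F$ be any $[0,1]$-valued variable with $F\preceq\alpha G$. There is a model-X problem with $P_X=\mathcal N(0,I_p)$, with valid knockoffs and statistics, such that for all large $M$ the laws of $\mathrm{FDP}(S_{\rm RB})$ and $F$ are within Wasserstein-1 distance*
$$\alpha2^{-\lfloor1/q\rfloor}+\varepsilon .$$
*Consequently, for fixed $\alpha$, the weak closure of the set of laws of $\mathrm{FDP}(S_{\rm RB})$, over all problems, $q$ and $M$, consists exactly of the laws on $[0,1]$ that satisfy (1).*

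For $\alpha=0.1$ and the default $q=0.05$, the first error term is already below $10^{-7}$.

For an integer $1\le k\le1/\alpha$ we may take $F=k\alpha\mathbf 1\{G\ge k-1\}$, because $\mathbb E[G\mid G\ge k-1]=k$. So the probability $2^{1-k}$ in Theorem 2(c) is attained by a limiting law.

## 4. The FDR: a closer look

By Theorem 3, a smaller constant in the FDR bound requires further conditions. We use the following two.

**Condition 1 (shape).** The null statistics share a continuous marginal law. For each null $j$ there is a function $U_j$ of the data, uniform on $(0,1)$, such that for every $t\ge0$,
$$\mathbb P(W_j\ge t\mid\mathbf X,\mathbf Y)=g_{j,t}(U_j)\quad\text{with }g_{j,t}\text{ convex and nonincreasing.}$$

**Condition 2 (weak dependence).** For some constant $C$, the inequality
$$\operatorname{Var}\sum_{j\in\mathcal H_0}f_j(V_j)\le C\sum_{j\in\mathcal H_0}\mathbb Ef_j(V_j)^2\quad\text{for all bounded }f_j$$
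holds for $V=U$. It also holds for $V=W$ under its conditional law given the data.

We may think of $U_j$ as a p-value. Condition 1 concerns fixed thresholds only, and assumes nothing about $T$ or the e-BH cutoff.

**Theorem 4.** *Fix $q,\alpha\in(0,1)$, and consider a sequence of problems satisfying Conditions 1 and 2 with a fixed $C$. Suppose that $M\to\infty$, $p_1\to\infty$, $\liminf p_0/p>\alpha$, and $\mathbb P(D\ge\kappa p_1)\to1$ for some $\kappa>0$. Then*
$$\mathrm{FDP}(S_{\rm RB})\le\alpha/2+o_{\mathbb P}(1),\qquad\limsup\mathrm{FDR}(S_{\rm RB})\le\alpha/2 .$$

The filter typically stops with $D\approx qP(T)$, so the assumption on $D$ roughly asks that a single run have non-vanishing power. In this regime e-BH may be run at twice the desired FDR level. The proof is in Appendix A.3, together with that of the next result.

To verify the conditions, let $P_X=\mathcal N(0,\Sigma)$ with $\Sigma$ positive definite. Gaussian knockoffs have joint covariance
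$$\Gamma=\begin{pmatrix}\Sigma&\Sigma-\Lambda\\ \Sigma-\Lambda&\Sigma\end{pmatrix},\qquad\Lambda\text{ diagonal}.$$
Choose $\Lambda$ to maximize $\det\Gamma$, which gives the maximum entropy knockoffs (Gimenez and Zou, 2019; Spector and Janson, 2022). Put $\Omega=\Gamma^{-1}$. For any unit vector $r=r(\mathbf Y)\in\mathbb R^n$, define the standardized coefficient differences
$$\hat\beta=\Omega[\mathbf X,\tilde{\mathbf X}]^\top r,\qquad W_j=\frac{|\hat\beta_j|-|\hat\beta_{j+p}|}{\sqrt{\Omega_{jj}}}.$$

**Proposition 2.** *These statistics satisfy Condition 1 for every $\Sigma$ and every law of $Y\mid X$. They satisfy Condition 2 with $C$ the larger of the operator norms of the correlation matrices of $\Sigma^{-1}$ and $\Omega-\operatorname{diag}(\Sigma^{-1},0)$, with zero-variance coordinates omitted. For example, $C\le2b$ if $\Sigma$ is block diagonal with blocks of size at most $b$.*

Our last result, proved in Appendix A.4, marks the limits of such improvements.

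**Theorem 5.** *Let $0<q<\alpha<1$.*

*(a) If $q=\alpha/2$, some sequence of problems satisfying the hypotheses of Theorem 4 has $\mathrm{FDR}(S_{\rm RB})\to\alpha/2$.*

*(b) Consider Gaussian linear models with independent standard Gaussian features, independent knockoffs, and the Lasso coefficient-difference statistic with a fixed penalty. The supremum of $\mathrm{FDR}(S_{\rm RB})$ over these models, penalties and $M$ equals $\alpha$.*

*(c) Fix $M$ with $q\ge\alpha/\{M-(M-1)\alpha\}$. The supremum also equals $\alpha$ over problems in which the nulls are exchangeable and the number of runs selecting each null has a decreasing, log-concave mass function.*

Part (c) applies to the default $q$ whenever $M\ge3$ and $\alpha\le1/2$. Ren and Barber suggest looking for a sharper bound along the lines of Meinshausen and Bühlmann (2010), Shah and Samworth (2013), or Ren, Wei and Candès (2023). Part (c) shows that exchangeability and shape conditions on selection counts, of the kind used there, do not suffice.

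## 5. Discussion

The runs used by derandomized knockoffs support both a larger selected set and a bound on the whole distribution of the FDP. This bound is the best possible in the model-X framework.

Some questions remain open. We have not shown that $S_+$ is admissible, and we have not measured its gain in simulations. That gain may be small when the runs rarely disagree in sign. The sampler in Theorem 3 is artificial, so particular samplers may admit better distributional bounds. Finally, Theorem 4 is asymptotic, and a useful finite-sample version would be of interest.

## Appendix A. Proofs

### A.1 Realizing a law of the statistics

The next lemma lets us build examples by specifying only the statistics. Its proof uses additive secret sharing, a standard device in cryptography.

**Lemma A.1.** *Let $\varnothing\ne\mathcal H_0\subseteq[p]$. Let $(\Theta,W)$ be a pair of random vectors such that the law of $W\in\mathbb R^p$ is invariant under sign changes in $\mathcal H_0$. There is a model-X problem with $n=1$, $P_X=\mathcal N(0,I_p)$ and null set $\mathcal H_0$, in which a copy of $\Theta$ is a function of the data and the statistics have law $\mathcal L(W\mid\Theta)$ given the data.*

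*Proof.* Every random vector is a function of a uniform variable, so we may take $\Theta$ uniform on the circle $\mathbb T=\mathbb R/\mathbb Z$. For $\sigma\in\{\pm1\}^{\mathcal H_0}$, let $\sigma w$ denote $w$ with its null coordinates multiplied by $\sigma$. Fix a Borel injection $\iota:\mathbb R^p\to\mathbb T$.

Draw $W^\circ$ from the law of $W$. Then make the following draws, each with fresh randomness.

- For each $\sigma$, draw $\Theta_\sigma$ from $\mathcal L(\Theta\mid W=\sigma W^\circ)$.
- For each $\sigma$, draw shares $(u_{j,\sigma})_{j\in\mathcal H_0}$ in $\mathbb T$, uniformly subject to having sum $\Theta_\sigma$.
- For each null $j$, draw shares $a_{j,+},a_{j,-}$ in $\mathbb T$, uniformly subject to having sum $\iota(W^\circ)$.

Put $C_{j,\pm}=(\pm1,\ a_{j,\pm},\ (u_{j,\sigma})_{\sigma:\sigma_j=\pm1})$. Draw an independent uniform sign vector $\chi$, and set $X_j=C_{j,\chi_j}$ and $\tilde X_j=C_{j,-\chi_j}$. Swapping this pair only flips $\chi_j$, so it preserves the joint law.

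The vector $X_{\mathcal H_0}$ contains $\chi$ and all shares of $\Theta_\chi$, but misses at least one share of every other sum. Given $\chi$, $W^\circ$ and all the $\Theta_\sigma$, its shares are therefore uniform subject only to $\sum_ju_{j,\chi}=\Theta_\chi$. By sign invariance, $(\Theta_\chi,\chi W^\circ)$ has the law of $(\Theta,W)$ and is independent of $\chi$. Hence $\chi W^\circ$ has law $\mathcal L(W\mid\Theta=\Theta_\chi)$ given $X_{\mathcal H_0}$.

Since $\Theta_\chi$ is uniform, the $X_j$ are independent and atomless. A Borel isomorphism in each coordinate, applied also to $\tilde X_j$, makes them standard Gaussian.

For $j\notin\mathcal H_0$, take independent standard Gaussian $X_j$ and put $\tilde X_j=-X_j$. Let $Y$ encode their signs $y_j$, so that the null set is exactly $\mathcal H_0$.

The statistic recovers $W^\circ$ from the swap-invariant sum $a_{j,+}+a_{j,-}$ for one fixed null $j$. It returns $\chi_jW_j^\circ$ for nulls and $y_j\operatorname{sign}(X_j)W_j^\circ$ for non-nulls. It has the flip-sign property and equals $\chi W^\circ$. ∎

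### A.2 Proof of Theorem 3

By Strassen's (1965) theorem, $F\preceq\alpha G$ implies that there is a coupling with $F\le\alpha\mathbb E[G\mid F]$. Put
$$L=\lfloor1/q\rfloor,\qquad J=\lceil1/q\rceil,\qquad h=\mathbb E[G\wedge L\mid F],\qquad F'=F\wedge\alpha h .$$
Then $\mathbb E|F-F'|\le\alpha\mathbb E(G-L)_+=\alpha2^{-L}$.

Take $s\ge J$ non-nulls and $s^2$ nulls. Let $\ell$ be the largest integer in $[L,s^2]$ with $\ell/(\ell+s)<F'$, and let $\ell=L$ if there is none. Given $F$, draw a uniformly random pool of $\ell$ nulls. Let $\Theta$ consist of $F$ and the pool. Given $\Theta$, generate $W$ as follows.

1. Give the value $L+1$ to a uniformly random set of $J$ non-nulls.
2. Draw $G$ from its law given $F$. Form a sequence of $G$ plus signs, one minus sign, and then fair signs.
3. Sample $L$ members of the pool in order, without replacement. Give them magnitudes $L,\dots,1$ and the first $L$ signs of the sequence.
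4. Set all other statistics to zero.

Marginally, the signs are i.i.d. and fair. The sampled indices form a uniform ordered sample from $\mathcal H_0$, independent of $F$ and the signs. So Lemma A.1 applies.

At every finite $t\in\mathcal T$ we have $P(t)\ge J\ge1/q$. If $N(t)\ge1$, then $P(t)\le J+L-1<2/q$. The condition in (2) therefore holds exactly when $N(t)=0$. Each run has $D=1$ and selects its $J$ non-nulls and its first $G\wedge L$ sampled nulls.

As $M\to\infty$, it follows that $\bar e_j\to J/s$ almost surely for non-nulls and $\bar e_j\to h/\ell$ on the pool. All other e-values are zero. Since $J>1/\alpha$, all non-nulls are eventually selected. There are now two cases.

- If $\ell/(\ell+s)<F'$, then $h/\ell>1/\{\alpha(\ell+s)\}$, so the whole pool is eventually selected too. The FDP is then $\ell/(\ell+s)$, which is within $1/s$ of $F'$ by the choice of $\ell$.
- Otherwise $\ell=L$. Then $F'$, and eventually the FDP, lie in $[0,L/s]$.

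Thus $\limsup_M\mathbb E|\mathrm{FDP}-F|\le\alpha2^{-L}+L/s$, and we choose $s>L/\varepsilon$.

For the last claim of the theorem, let $q$ and $\varepsilon$ tend to zero. The reverse inclusion follows from Theorem 2, since (1) is preserved under weak limits on $[0,1]$. ∎

### A.3 Proofs of Theorem 4 and Proposition 2

*Proof of Theorem 4.* Write $S=S_{\rm RB}$ and $A=P_0(T)/D$. "With high probability" means with probability tending to one.

*Step 1: a single run.* The strong law of large numbers for the null signs gives, for each $\gamma>0$,
$$\sup_t\{|P_0(t)-N_0(t)|-\gamma N_0(t)\}=O_{\mathbb P}(1). \tag{7}$$
As $D\ge N_0(T)$ and $D\to\infty$ in probability, we get $A\le1+o_{\mathbb P}(1)$. Theorem 1 gives $\mathbb EA^2\le3$, so $\mathbb E(A-1)_+\to0$. Hence $\mathrm{FDP}(S)\le\alpha\bar A\le\alpha+o_{\mathbb P}(1)$. Since $S$ has at most $p_1$ non-nulls,
$$|S|\le2p_1/(1-\alpha)\quad\text{with high probability.} \tag{8}$$

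By (2), either $N_0(T)\le q\{p_1+P_0(T)\}$ or $P_0(T)<1/q$. With (7), this gives $N_0(T)\le C_1p_1$ with high probability, where $C_1=2/(1-q)$.

Let $\mu(t)=\mathbb EP_0(t)$, a continuous function on $[0,\infty)$. The two conditions and the law of total variance give $\operatorname{Var}P_0(t)\le2C\mu(t)$, and $N_0(t)$ has the same law as $P_0(t)$. Apply Chebyshev's inequality on a finite grid and use monotonicity. For every fixed $L$ this gives
$$\sup_{t:\,\mu(t)\le Lp_1}|N_0(t)-\mu(t)|=o_{\mathbb P}(p_1), \tag{9}$$
$$\sup_{u\le1:\,p_0u\le Lp_1}\big|\#\{j\in\mathcal H_0:U_j\le u\}-p_0u\big|=o_{\mathbb P}(p_1). \tag{10}$$
Taking $L=2C_1$ in (9) and using monotonicity again, we obtain $\mu(T)=N_0(T)+o_{\mathbb P}(p_1)$.

Fix a small $\varepsilon>0$, and space the values of $\mu$ by $\varepsilon\kappa p_1/2$. This yields a deterministic set $\mathcal G\subset[0,\infty)$ of bounded size, with $\mu\le2C_1p_1$ on $\mathcal G$, such that with high probability
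$$D\ge\kappa p_1,\quad\text{and some }t\in\mathcal G\text{ has }t\le T\text{ and }\mu(t)\le(1+\varepsilon)D .$$
Call run $m$ *good* if this event occurs. For a good run, let $t_m$ be the largest such $t$ and put $w_m=1/D^{(m)}$. For other runs, put $w_m=0$ and take any $t_m\in\mathcal G$.

*Step 2: averaging the runs.* For null $j$, let $\xi_j^{m,t}=\mathbf 1\{W_j^{(m)}\ge t\}-g_{j,t}(U_j)$. Then
$$\bar e_j\le g_j(U_j)+y_j+r_j,\qquad g_j=\frac1M\sum_mw_mg_{j,t_m},\qquad y=\frac1M\sum_mw_m\xi^{m,t_m},$$
where $r_j$ is the contribution to $\bar e_j$ of the runs that are not good. By Cauchy–Schwarz,
$$\mathbb E\sum_{j\in\mathcal H_0}r_j\le\{3\,\mathbb P(\text{run 1 is not good})\}^{1/2}\to0 .$$

Next, $\mathbb E\|\xi^{m,t}\|^2\le\mu(t)$. For $l\ne m$, condition on the data and run $l$, and apply Condition 2 with $f_j(w)=\xi_j^{l,t'}\mathbf 1\{w\ge t\}$. This gives $\mathbb E\langle\xi^{m,t},\xi^{l,t'}\rangle^2\le C\mu(t')$.

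Expand $\|y\|^2$, use $w_m\le1/(\kappa p_1)$, and bound each inner product by the sum of its absolute values over $t,t'\in\mathcal G$. We obtain
$$\mathbb E\|y\|^2=O\big(p_1^{-2}(p_1/M+\sqrt{p_1})\big)=o(1/p_1).$$

Finally, $g_j$ is nonnegative, convex and nonincreasing, with $g_j\le1/(\kappa p_1)$ and $\int_0^1g_j\le(1+\varepsilon)/p_0$. Jensen's inequality on $[0,2u]$ gives
$$g_j(u)\le\frac{1+\varepsilon}{2p_0u}\qquad(0<u\le1/2). \tag{11}$$

*Step 3: counting false discoveries.* Suppose that $S\ne\varnothing$ and put $\tau=1/(\alpha|S|)$, so that $\mathrm{FDP}(S)=\alpha\tau|S\cap\mathcal H_0|$. Each selected null satisfies
$$r_j\ge\varepsilon\tau,\quad\text{or}\quad y_j\ge\varepsilon\tau,\quad\text{or}\quad g_j(U_j)\ge(1-2\varepsilon)\tau .$$
By (8) and Step 2, $\tau$ times the number of nulls of the first two kinds is at most
$$\varepsilon^{-1}\sum_{j\in\mathcal H_0}r_j+\frac{\|y\|^2}{\varepsilon^2\tau}=o_{\mathbb P}(1).$$

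Put $u^*=(1+\varepsilon)/\{2(1-2\varepsilon)p_0\tau\}$. Since $p_0\tau\ge p_0/(\alpha p)$, we eventually have $u^*<1/2$, provided $\varepsilon$ is small enough. By (11) and monotonicity, a null of the third kind has $U_j\le u^*$. If such a null exists, then also $\tau\le1/\{(1-2\varepsilon)\kappa p_1\}$.

By (8) and (10), $\tau$ times the number of nulls of the third kind is therefore at most
$$\tau p_0u^*+o_{\mathbb P}(1)=\frac{1+\varepsilon}{2(1-2\varepsilon)}+o_{\mathbb P}(1).$$
Letting $\varepsilon\downarrow0$ proves the FDP bound. The FDR bound follows because $\mathrm{FDP}\le1$. ∎

*Proof of Proposition 2.* Differentiating $\log\det\Gamma$ in $\Lambda_{jj}$ shows that $\Omega_{j,j+p}=0$. Swap symmetry gives $\Omega_{j+p,j+p}=\Omega_{jj}$.

Each knockoff row is $(\Sigma-\Lambda)\Sigma^{-1}X$ plus independent Gaussian noise. It follows that
$$\hat\beta=(\Sigma^{-1}\mathbf X^\top r,\,0)+\zeta,\qquad\zeta\sim\mathcal N\big(0,\ \Omega-\operatorname{diag}(\Sigma^{-1},0)\big),$$
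with $\zeta$ independent of the data. In particular, $\zeta_j$ and $\zeta_{j+p}$ are independent.

As $X$ has a positive density, $Y$ is independent of $X_{\mathcal H_0}$ given $X_{\mathcal H_1}$. The vector $(\Sigma^{-1}X)_{\mathcal H_0}$ is independent of $X_{\mathcal H_1}$, and hence of $Y$. So the null coordinates of $\Sigma^{-1}\mathbf X^\top r$ are centered Gaussian with covariance $(\Sigma^{-1})_{\mathcal H_0\mathcal H_0}$. Let $z_j$ be their standardized values. Then
$$W_j=|\rho z_j+v\omega|-|\omega'|,\qquad\rho^2=(\Sigma^{-1})_{jj}/\Omega_{jj},\qquad v^2=1-\rho^2,$$
where $\omega,\omega'$ are independent standard normals, independent of the data. The marginal law of $W_j$ is thus continuous and the same for all nulls.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $U_j=2\Phi(-|z_j|)$. The conditional probability in Condition 1 is $\pi(|z_j|)$, where
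$$\pi(z)=\mathbb Eh(\rho z+v\omega),\qquad h(x)=\{2\Phi(|x|-t)-1\}_+ .$$
We have $h'=\varphi k$, where $k$ is odd and $k(x)=2e^{tx-t^2/2}\mathbf 1\{x>t\}$ for $x>0$. In particular, $k$ is nondecreasing. Completing the square gives
$$\frac{\pi'(z)}{\varphi(z)}=\frac{\rho}{\sqrt{1+v^2}}\exp\left\{\frac{z^2}2\Big(1-\frac{\rho^2}{1+v^2}\Big)\right\}\ \mathbb E\,k\left(\frac{\rho z}{1+v^2}+\frac{v\omega}{\sqrt{1+v^2}}\right).$$
Each factor is nonnegative and nondecreasing for $z\ge0$. Since $g'_{j,t}(u)=-\pi'(z)/\{2\varphi(z)\}$ at $u=2\Phi(-z)$, Condition 1 follows.

For Condition 2, note that $U_j$ is a function of $z_j$, and that given the data $W_j$ is a function of $(\zeta_j,\zeta_{j+p})$. In either case the standardized $j$th block can be written as $Q_j^\top Z$. Here $Z$ is standard Gaussian, $Q_j$ has orthonormal columns, and $\|\sum_jQ_jQ_j^\top\|\le C$.

The Hermite component of degree $i\ge1$ of a function of this block corresponds isometrically to a tensor $a_j$ in the range of the projection $\Pi_j=(Q_jQ_j^\top)^{\otimes i}$. In the semidefinite order, $\Pi_j\le Q_jQ_j^\top\otimes I$, so $\|\sum_j\Pi_j\|\le C$. Therefore $\|\sum_ja_j\|^2\le C\sum_j\|a_j\|^2$. Summing over $i$ gives the variance inequality. ∎

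### A.4 Proofs of Theorem 5 and Proposition 1

Put $\nu=q/(1-q)$. Call a model *strong-signal* if every non-null statistic exceeds all null magnitudes. Suppose also that, within a run, the null statistics are i.i.d., with tail $\psi(t)=\mathbb P(W_j\ge t)$ continuous and strictly decreasing for $t>0$.

Fix $t>0$, and let $p_1\to\infty$ with $p_0/p_1\to\nu/\psi(t)$. By the Glivenko–Cantelli theorem, the ratio $(1+N)/P$ converges uniformly to a decreasing function that crosses $q$ at $t$. Hence
$$T\to t,\qquad D/p_1\to\nu,\qquad P_0(T)/D\to1\qquad\text{in probability.} \tag{12}$$

*Proof of Theorem 5.* We first consider a strong-signal model with null statistics $W_j^{(m)}=Z_j-\tilde Z_j^{(m)}$, where all the scores are i.i.d. Lemma A.1 applies with $\Theta=(Z_j)_{j\in\mathcal H_0}$. For a fixed $z$, put
$$\eta=\mathbb P(Z\le z-t),\qquad x=\nu\,\mathbb P(Z\ge z)/\psi(t).$$
We claim that
$$\alpha\eta(1+x)>\nu\quad\Longrightarrow\quad\liminf_{M\to\infty}\ \liminf_{p_1\to\infty}\ \mathrm{FDR}(S_{\rm RB})\ge\frac x{1+x}. \tag{13}$$

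Choose $\eta'<\eta$ for which the strict inequality still holds. There are $(x+o_{\mathbb P}(1))p_1$ nulls with $Z_j\ge z$. Given $Z_j$, each has $W_j^{(m)}\ge t$ with probability at least $\eta$, independently across runs. By (12), for large $M$ all but an arbitrarily small fraction of them are selected in at least $\eta'M$ runs.

These nulls and all non-nulls have $\bar e_j\ge(\eta'-o_{\mathbb P}(1))/(\nu p_1)$, so together they form a self-consistent set with high probability. Any further selections are nulls, which only increase the FDP. This proves (13).

(a) Take standard exponential scores. The two conditions hold with $U_j=e^{-Z_j}$, $g_{j,t}(u)=(1-e^tu)_+$ and $C=1$. Here $\psi(t)=e^{-t}/2$, so $x=2\nu(1-\eta)$. Choose $t$ large enough that $\lim p_0/p>\alpha$.

When $q=\alpha/2$, the function $\alpha\eta\{1+2\nu(1-\eta)\}$ equals $\nu$ at $\eta=1/2$ and has derivative $\alpha>0$ there. Apply (13) as $\eta\downarrow1/2$. Since $x/(1+x)\to q=\alpha/2$, a diagonal sequence proves (a).

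(b) Let the non-null coefficients equal $a/\sqrt n$, with unit noise variance. Run the Lasso with design $[\mathbf X,\tilde{\mathbf X}]/\sqrt n$ and penalty $\lambda_0$. Let $n\to\infty$ with $p$ and $M$ fixed. The Gram matrices tend to the identity. The inner products of the columns with $\mathbf Y$ tend jointly to independent unit-variance Gaussians, with mean $a$ for the non-null features and mean zero otherwise.

The Lasso coefficients therefore converge in law to soft-thresholded Gaussians. At almost every limit point, the signs and zeros of $W$ and the order of its nonzero magnitudes are locally constant. Thus the FDR converges to that of the limiting model. Letting $a\to\infty$ gives the strong-signal model with $Z=(|\mathcal N(0,1)|-\lambda_0)_+$.

Take $z=t$, so that $\eta=\mathbb P(Z=0)$. Any value of $\eta$ in $(0,1)$ is obtained by a suitable $\lambda_0$. Given $Z\ge t$, the overshoot $Z-t$ tends to zero in probability as $t\to\infty$. Hence $\psi(t)/\mathbb P(Z\ge t)\to\eta$ and $x\to\nu/\eta$.

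By (13), the supremum of the FDR is at least $\nu/(\eta+\nu)$ whenever $\eta>\nu(1-\alpha)/\alpha$. This lower limit for $\eta$ is below one because $q<\alpha$. Letting $\eta$ decrease to it gives $\alpha$, and Theorem 2 supplies the matching upper bound.

(c) Apply Lemma A.1 with constant $\Theta$, so that the runs are independent. Let the non-null statistics equal $2$. Let the null statistics be independent, equal to $1$ and $-1$ with probability $\delta$ each, and zero otherwise. Let $p_1\to\infty$ and $\delta\to0$, with
$$p_0\delta/p_1\to\nu'<\frac{\alpha}{M(1-\alpha)}\le\nu .$$
The last inequality is the assumption on $q$.

With high probability, every run has $T=1$ and $D\sim\nu'p_1$, and the runs together select $(1+o(1))M\nu'p_1$ distinct nulls. Each has $\bar e_j\ge(1-o(1))/(M\nu'p_1)$. Since $M\nu'<\alpha(1+M\nu')$, these nulls and the non-nulls form a self-consistent set. The FDR thus tends to $M\nu'/(1+M\nu')$, which can be made arbitrarily close to $\alpha$.

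The number of runs selecting a given null is binomial, with success probability at most $\delta$. Its mass function is log-concave, and is decreasing once $\delta<1/(M+1)$. ∎

*Proof of Proposition 1.* Take a strong-signal model with independent runs and standard Gaussian null statistics. Let $p_0/p_1$ be a fixed integer exceeding both $2\nu$ and $\alpha/(1-\alpha)$. Then (12) holds for some $t>0$, and $c=1$ once $p_1\ge1/q$.

For each $\varepsilon>0$, Hoeffding's inequality at a threshold slightly above $t$ shows that $\mathbb P(D<(\nu-\varepsilon)p_1)$ is exponentially small in $p_1$. Hence $p_1\mathbb Ee_j\to1/\nu$ for non-nulls. For nulls, exchangeability, Theorem 1 and (12) give
$$\mathbb Ee_j\le1/p_0,\qquad p_0\mathbb Ee_j\to1,\qquad\mathbb Eb_j\le1/p_0 .$$

Fix a large $p_1$ and let $M\to\infty$, so that all averages converge almost surely to their means. Since $1/p_0<1/(\alpha p)$, eventually no null lies in $S_{\rm RB}$. The assumption $q>\alpha/(1+\alpha)$ means $1/\nu<1/\alpha$, so eventually no nonempty set of non-nulls is self-consistent. Thus $S_{\rm RB}=\varnothing$.

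The non-nulls eventually have the largest values of $\bar d_j$, so $\mathcal H_1$ is one of the candidates in Algorithm 1. Its limiting surplus is
$$1-\Big(\frac1\alpha-\frac1\nu\Big)+o(1)=\frac1q-\frac1\alpha+o(1),$$
where $o(1)\to0$ as $p_1\to\infty$. This is positive for large $p_1$, so eventually $S_+\supseteq\mathcal H_1$. ∎
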